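\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}\def\DD{\mathbb{D}}
\def\Gm{\mathbb{G}_m}\def\cE{\mathcal{E}}\def\tE{\widetilde{\mathcal{E}}}\def\cV{\mathcal{V}}
\def\fg{\mathfrak{g}}\def\fz{\mathfrak{z}}\def\fsl{\mathfrak{sl}}\def\ee{\mathbf{e}}
\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sR{\mathsf{R}}\def\sO{\mathsf{O}}
\def\Ul{\mathsf{U}_{\rm lg}}\def\Us{\mathsf{U}_{\rm sh}}
\def\Ad{\operatorname{Ad}}\def\Lie{\operatorname{Lie}}\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\Firr{F_{\rm irr}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Irregular Hodge numbers for all rigid $G_2$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

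\begin{document}

\begin{abstract}
Jakob and Reiter computed the irregular Hodge numbers of four families of $G_2$-connections of slope $1/2$ which are rigid in $\GL_7$. We determine them for all irregular connections on the projective line with differential Galois group $G_2$ and unitary formal monodromy which are cohomologically rigid as $G_2$-connections. Nothing is assumed about the slopes or the number of singular points. The main tool is a finite-dimensional description of the Hodge data which holds for every simple group. It also gives the irregular Hodge filtration of rigid Coxeter, Airy and $\theta$-connections.
\end{abstract}

\maketitle

\section{Introduction}
Sabbah showed that an irreducible rigid connection on $\PP^1$ with unitary formal monodromy carries an irregular Hodge filtration \cite[Theorem 0.7]{Sa18}. Its jumps are known for hypergeometric connections \cite{SY19,QX25} and for Frenkel--Gross connections \cite{QSS}. Jakob and Reiter \cite{JR} found them for the remaining families $\cE_1,\dots,\cE_4$ in Jakob's list \cite{Ja20}, by passing through the Fourier transform to rigid local systems.

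That list consists of the $G_2$-connections which are rigid in $\GL_7$ and whose slopes have numerator one. The intrinsic notion of rigidity for a $G$-connection, used by Frenkel and Gross \cite{FG09}, is weaker: it asks for the vanishing of $H^1(\PP^1,j_{!*}\Ad\cE)$. The Katz--Arinkin algorithm does not apply to such connections in general. In this article we compute the irregular Hodge numbers for $G_2$ in this generality.

\subsection{Results}
Let $G$ be a simple adjoint group and put $\ee(x)=\exp(2\pi ix)$. A $G$-connection on an open subset of $\PP^1$ is \emph{irreducible} if its differential Galois group lies in no proper parabolic subgroup. It is \emph{rigid} if moreover $H^1(\PP^1,j_{!*}\Ad\cE)=0$. It is \emph{unitary} if the eigenvalues of its formal monodromies, at tame and irregular points, have absolute value one. For rigid unitary $\cE$, the irregular Hodge filtrations of all representations are given by one real cocharacter $\mu$ of $G$ (Proposition \ref{p:hom} and Lemma \ref{l:frame}). We call $\mu$ the \emph{Hodge cocharacter}.

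For $G=G_2$, the jumps on the $7$-dimensional representation $V$, counted with multiplicity, form a multiset
\[\jp{p,q}=\{0,\pm p,\pm q,\pm(p+q)\}.\]
Thus $\jp{0,1}$ stands for the Hodge numbers $2,3,2$. We name the conjugacy classes as follows.
\begin{itemize}
\item $\sR_{s,t}$ is the regular class with eigenvalues $\ee\jp{s,t}$, where $0\le s\le t$ and $s+2t\le1$.
\item $\sA_s$ $(0\le s\le\frac12)$ and $\sB_s$ $(0<s\le\frac12)$ are the classes of dimension $10$ with eigenvalues $\ee\jp{0,s}$ and $\ee\jp{s,s}$. The unipotent part is a long root element in $\sA_{1/2}$ and a short one in $\sB_{1/2}$.
\item $\Us$ and $\sO_2$, of dimension $8$, consist of the short root elements and of the involutions.
\item $\Ul$ and $\sO_3$, of dimension $6$, consist of the long root elements and of the elements with centraliser $\SL_3$.
\end{itemize}
The leading coefficient $X$ of an irregular type of slope $\nu$ is regular, or of \emph{type I} (eigenvalues proportional to $\jp{1,1}$), or of \emph{type II} (proportional to $\jp{0,1}$). For singular $X$ let $S\cong\SL_2$ be the derived group of its centraliser and $\alpha$ a root of $S$. The formal monodromy is \emph{central} if it acts trivially on $\Lie S$. If it is not central and $\nu\in\frac12+\ZZ$, we write its eigenvalues on $\Lie S$ as $1,-\ee(\pm a)$.

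\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{rcclll}
&\nu&X&\text{at }0&\text{at }\infty&\text{jumps}\\\hline
1&1/6&\text{reg}&\sR_{s,t}&&\jp{1-6s,2-6t}\\
2&1/3&\text{reg}&\sB_s,\ s\le1/3&&\jp{3s,3s-1}\\
3&1/3&\text{reg}&\sB_s,\ s>1/3&&\jp{3s,2-6s}\\
4&1/2&\text{reg}&\Us&&\jp{0,1}\\
5&2/3&\text{reg}&\sO_3&&\jp{0,1/2}\\
6&7/6&\text{reg}&1&&\jp{1/7,2/7}\\\hline
7&1/2&\rm I&\sA_s&0\le a<1/2-s&\jp{0,1-2s}\\
8&1/2&\rm I&\sA_s&1/2\le a<1/2+s&\jp{2s,1-2s}\\
9&1/2&\rm I&\sB_s,\ s\le1/3&0\le a<1/2&\jp{2s,1-4s}\\
10&1/2&\rm I&\sB_s,\ s>1/3&0\le a<3/2-3s&\jp{1-2s,1-2s}\\
11&1/2&\rm I&\sB_s&(a-\frac12)(a+\frac12-3s)<0&\jp{2s,1-4s}\\
12&1/2&\rm I&\sB_s,\ s\le1/3&1/2\le a<1/2+3s&\jp{4s,1-2s}\\
13&1/2&\rm I&\sB_s,\ s>1/3&1/2\le a<3/2&\jp{4s-1,2-2s}\\\hline
14&1/2&\rm II&\sB_s,\ s\le1/3&0\le a<1/2-s&\jp{2s,1-4s}\\
15&1/2&\rm II&\sB_s,\ s>1/3&0\le a<1/2-s&\jp{1-2s,1-2s}\\
16&1/2&\rm II&\sB_s,\ s\le1/3&1/2\le a<1/2+s&\jp{4s,1-2s}\\
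17&1/2&\rm II&\sB_s,\ s>1/3&1/2\le a<1/2+s&\jp{4s-1,2-2s}\\\hline
18&1/2&\rm I&\sR_{s,t},\ s<t&\text{central}&\jp{1-2s,-2t}\\
19&1/2&\rm I&\sR_{s,t},\ s<t<\frac{1-s}2&\text{central}&\jp{1-2s,-2t}\\
20&1/2&\rm I&\sR_{s,t},\ t<\frac{1-s}2&\text{central}&\jp{1-2s,2-2t}\\\hline
21&3/2&\rm I&1&0\le a<1/2&\jp{0,1/3}\\
22&3/2&\rm I&1&3/2\le a<5/2&\jp{1/3,2/3}
\end{array}\]
\caption{At most two singular points and $\nu\ne1$.}\label{tab}
\end{table}

\begin{theorem}\label{t:G2}
Let $\cE$ be a rigid unitary connection with differential Galois group $G_2$ which is not regular singular. It has exactly one irregular point, say $\infty$, and $\Ad\cE$ has a single non-zero slope $\nu$ there. It has at most two other singular points.
\begin{enumerate}
\item Suppose that $\cE$ is smooth on $\Gm$ and $\nu\ne1$. Then its local data and jumps are given by a line of Table \ref{tab}. Conversely each line, each value of its parameters and each irregular type of the stated kind give one rigid unitary $G_2$-connection, and $\cE$ is one of these.
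\item Suppose that $\nu=1$. Then $X$ is singular and there is one tame point, with monodromy in $\Ul$, $\sO_3$, $\sO_2$ or $\Us$. The jumps are respectively
\[\jp{0,1},\qquad\jp{1/3,1/3},\qquad\jp{0,1/2},\qquad\jp{0,1},\]
with the following exceptions. For $\sO_3,\sO_2,\Us$ let $\mu$ have weights $\jp{2/3,2/3}$, $\jp{1/2,1}$, $\jp{1,1}$. Let $\eta$ be interior to the convex hull of the Weyl orbit of $\mu$, with $\alpha(\eta)\ge1$ for $\sO_3$ and $\alpha(\eta)=2$ otherwise. Each such $\eta$ gives one exceptional rigid connection. Its Hodge cocharacter is $\mu$, and its formal monodromy has semisimple part $\ee(-\eta)$.
\item Suppose that $\cE$ has three singular points. Then the jumps are $\jp{0,1}$.
\end{enumerate}
\end{theorem}

Rigidity in $\GL_7$ implies rigidity in our sense, because $\Ad\cE$ is a summand of $\operatorname{End}\cE(V)$. The theorem of \cite{JR} consists of lines 4, 7 and 8. Indeed $\cE_4$ is line 4, $\cE_1$ is line 7 with $s=0$, and $\cE_2$ is line 8 with $s=\frac12$. For $\cE_3$ one has $s=b-\frac12$, and the cases $b<a$ and $b>a$ of \cite{JR} are lines 7 and 8. Lines 18 and 20 show that the local data of a rigid $G_2$-connection need not determine its Hodge numbers.

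We deduce the theorem from a result for arbitrary $G$. A \emph{datum of slope $\nu>0$} is a tuple $(\sigma,\psi,F,F')$. Here $\sigma\in G$ has finite order, $\psi=\psi_s+\psi_n\in\fg$ is written in Jordan form, and $F,F'$ are $\sigma$-stable real filtrations such that
\[\sigma\psi=\ee(\nu)\psi,\qquad\psi\in F^{-1}\fg,\qquad\psi_s\in F'^0\fg,\qquad\psi_n\in F'^1\fg.\]
It is \emph{stable} if
\begin{equation}\label{e:stab}(\gamma,F)+(\gamma,F')<0\end{equation}
for every non-trivial $\sigma$-stable filtration $\gamma$ with $\psi\in\gamma^0\fg$. The pairing is the Killing form on commuting splittings. Split $F$ by a real cocharacter $\mu$ commuting with $\sigma$, and $F'$ by $\eta$ commuting with $\sigma$ and $\psi_s$. Let $N$ be the part of $\psi$ of $\mu$-weight $-1$, and $N'$ the part of $\psi_n$ of $\eta$-weight $1$. The \emph{local data} of the datum are
\begin{equation}\label{e:loc}
\sigma\ee(\nu\mu)\exp N\ \text{ at }0,\qquad\bigl(\psi_sz^\nu/\nu,\ \sigma\ee(-\nu\eta)\exp N'\bigr)\ \text{ at }\infty.
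\end{equation}

\begin{theorem}\label{t:G}
Consider rigid unitary $G$-connections on $\Gm$ which are tame at $0$ and whose adjoint has a single non-zero slope $\nu$ at $\infty$. Fix their irregular type $Xz^\nu/\nu+b(z)$, with $\deg b<\nu$. They correspond bijectively to the conjugacy classes of stable data of slope $\nu$ which have leading term $Xz^\nu/\nu$ and whose local data are numerically rigid. The monodromy at $0$ and the formal monodromy at $\infty$ are given by \eqref{e:loc}, and the Hodge cocharacter is $\mu$.
\end{theorem}

\begin{cor}\label{c:HN}
Suppose in addition that $X$ is regular and that the formal monodromy is elliptic in the Weyl group. Then $\Firr^p$ is the part of slope $\ge\nu p$ in the Harder--Narasimhan filtration of the parabolic Deligne--Malgrange extension to $\PP^1$. Moreover:
\begin{enumerate}
\item Grade $\fg[z]$ by giving $z^n\fg_\beta$ the degree $n+\beta(y)$, for a rational cocharacter $y$. Let $\cE=d+A(z)\,dz/z$, where $A(0)$ is nilpotent and the top-degree part of $A\in\fg[z]$ has degree $\nu$ and regular semisimple value at $1$. Then $\Firr$ is the constant filtration defined by $-y/\nu$.
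\item Let $\nu=k/h$ with $k$ prime to the Coxeter number $h$. Let the monodromy at $0$ have semisimple part $\ee(x)$, with $x$ in the closed fundamental alcove. Then $\mu=(hx-\rho)/k$, where $\rho$ is half the sum of the positive coroots.
\end{enumerate}
\end{cor}

Part (1) applies to the rigid $\theta$-connections \cite{Ch17} and to the rigid Coxeter and Airy connections \cite{KS21}. For Frenkel--Gross connections it recovers the Hodge numbers of \cite{QSS}. It also shows that the filtration itself is defined by $\rho$, which is left conjectural there.

\subsection{Outlook}
We do not decide for which parameters the Galois group in Table \ref{tab} is smaller than $G_2$. In slope one we give the jumps of the non-exceptional connections without enumerating these. For other groups we construct $\Firr$ for every rigid unitary connection, but compute it only in the setting of Theorem \ref{t:G}.

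\subsection{Strategy}
Rigidity forces the harmonic bundle of $\cE$ to be homogeneous under a circle action. This is Simpson's argument for rigid local systems \cite{Si92}, combined with Mochizuki's homogeneous harmonic bundles \cite{Mo13,Mo21a}. We then read off the jumps from the weights of the action at a fixed point. Homogeneous Higgs bundles of this kind were studied in \cite{FN,BBMY} and applied to the Deligne--Simpson problem in \cite{JY}. A Harder--Narasimhan description of irregular Hodge filtrations appears in \cite{SY15}. Section \ref{s:G} treats arbitrary $G$. In Section \ref{s:G2} we find the stable data for $G_2$, mostly by means of binary cubics.

\subsection{Notations and preliminary results}
A real cocharacter defines the filtration whose step $F^p$ is the sum of the weight spaces of weight $\ge p$. For a subspace $W$ of a representation put $\deg_FW=\sum p\dim\operatorname{gr}^p_FW$. By the monodromy of $d+R\,dz/z$ we mean $\ee(R)$.

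At a singular point $x$, with local differential Galois group $I_x$, put
\[c_x=\operatorname{Irr}_x(\Ad\cE)+\dim\fg-\dim\fg^{I_x}.\]
For irreducible $\cE$ one has \cite{FG09}
\begin{equation}\label{e:euler}\dim H^1(\PP^1,j_{!*}\Ad\cE)=\sum_xc_x-2\dim G.\end{equation}
Local data are \emph{numerically rigid} if the right side vanishes. We use the following results.

(S) Irreducible connections with given formal types are the stable points of a wild character variety, which has dimension \eqref{e:euler} at these points. These varieties form a local system under admissible deformations of the irregular types \cite{Bo14,BY15,BY23}. So the rigid connections form a finite covering of the base of such a deformation.

(H1) A semisimple algebraic flat bundle on a smooth quasi-projective variety $Y$ has a canonical wild harmonic metric, unique up to flat automorphisms \cite[Theorem 19.4.1]{Mo11}. It gives a family of flat $\lambda$-connections $(\cV,\DD)$ on $\CC_\lambda\times Y$, meromorphic along the boundary of $Y$. The fibre at $1$ is the flat bundle and the fibre at $0$ is a Higgs bundle $(E,\theta)$. All this commutes with tensor products and pull-back. An irreducible $G$-connection thus has a unique canonical harmonic reduction to a maximal compact subgroup (cf.\ \cite[\S6]{Si92}).

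(H2) On a curve this is a tensor equivalence between semisimple unitary connections and polystable good parabolic Higgs bundles of degree $0$ with nilpotent residues \cite{BB04,Mo11,Mo21a}. It preserves irregular types and the classes of the nilpotent parts. It turns exponents into parabolic weights.

(H3) Let a harmonic bundle be tame along a smooth divisor, with nilpotent Higgs residue. Then orders of growth define a locally free parabolic extension of $\cV$, on which $\DD$ is logarithmic. On the graded piece of order $x$ the residue is $\lambda x$ plus a nilpotent endomorphism of constant Jordan type \cite{Mo07}.

Finally we recall the irregular Hodge filtration \cite{Sa18,Mo21b}. An integrable structure on $\cV$ is an extension of $\lambda^{-1}\DD$ to a flat connection with $\lambda^2\nabla_{\partial_\lambda}$ holomorphic. An integrable twistor $D$-module is \emph{rescalable} if its pull-back under $\lambda\mapsto\lambda/\tau$ extends as such across $\tau=0$. Restricting the $V$-filtration along $\tau=0$ to $\tau=\lambda$ then defines $\Firr$. At a smooth point $y$ this reads
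\begin{equation}\label{e:def}
\Firr^p=\{s(1): s\in\Gamma(\CC,\cV_y),\ s=O(|\lambda|^{-p+\varepsilon})\text{ for all }\varepsilon>0\},
\end{equation}
where growth at $\lambda=\infty$ is measured in flat frames on sectors. On an irreducible connection two integrable structures differ by a scalar function of $\lambda$, which only shifts \eqref{e:def}. So our filtration agrees up to a shift with those of \cite{Sa18,JR,QSS}. An integrable structure compatible with the $G$-structure is unique, since $\Ad\cE$ has no horizontal sections.

\section{Hodge data for rigid $G$-connections}\label{s:G}
Let $\cE$ be rigid and unitary on $U\subset\PP^1$. We deform its irregular types $Q$ over a base $B$, keeping the formal monodromies fixed. There are two cases, each with an action of $t\in\Gm$ on $Y=U\times B$.
\begin{enumerate}
\item[(i)] $\cE$ is arbitrary, $B=\Gm$, and $Q_b=b^dQ$ with $d$ sufficiently divisible. The action is $b\mapsto tb$.
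\item[(ii)] $\cE$ is as in Theorem \ref{t:G} and $Q_b=Xz^\nu/\nu+b(z)$. Here $B$ is the vector space of lower order terms which lie in the centre of the centraliser of $X$ and are compatible with the formal monodromy. The action is $z\mapsto t^mz$, $b(z)\mapsto t^db(t^{-m}z)$, with $d=m\nu$ and $m$ sufficiently divisible. Its weights are positive.
\end{enumerate}
Both deformations are admissible, and pull-back by $t$ multiplies the irregular types by $t^d$.

\begin{lemma}\label{l:fam}
There is an algebraic flat $G$-connection $\tE$ on $Y$ whose slices $U\times\{b\}$ are rigid with these formal types, and which has $\cE$ as a slice.
\end{lemma}
\begin{proof}
The algebraic stack of irreducible connections with these formal types has finite stabilisers. It is \'etale over $B$, since $H^1$ and $H^2$ of $j_{!*}\Ad$ vanish. By (S) it is a finite covering of $B$. So it has a section through $\cE$; in case (i) we use the divisibility of $d$.

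This gives an algebraic family of connections. Its derivative along a vector field on $B$ is a class in $H^1(U,\Ad)$. By admissibility the class vanishes formally at every puncture, so it lies in $H^1(\PP^1,j_{!*}\Ad)=0$. It has a unique primitive, because $H^0=0$. These primitives extend the relative connection to $Y$, and uniqueness implies flatness.
\end{proof}

\begin{prop}\label{p:hom}
After a finite covering, the action of the circle lifts to the harmonic bundle of $\tE$, with $t^*\theta=t^d\theta$. Every representation of $\cE$ underlies a rescalable integrable pure twistor $D$-module, compatibly with tensor products.
\end{prop}
\begin{proof}
For $|t|=1$ let $H_t$ be the pull-back by $t$ of the harmonic bundle with Higgs field $t^{-d}\theta$. It is wild, so it has an algebraic flat connection $\tE_t$. By (H2) the slices of $\tE_t$ are rigid, have the same formal types as those of $\tE$, and carry their canonical harmonic reductions.

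We claim that the $H_t$ fall into finitely many isometry classes. Take a sequence $t_i$. Each $\tE_{t_i}$ has locally constant Stokes data over a dense Zariski open subset of $B$. Choose a point $b$, and in case (i) a loop generating $\pi_1(B,b)$, inside all these subsets. The slice at $b$ has finitely many possibilities by (S). So does its identification with its transport along the loop, since automorphism groups are finite. If these agree for $t_i$ and $t_j$, we get a horizontal analytic isomorphism on $Y$ which is algebraic on the slices near $b$. It respects the harmonic reductions on these slices, hence everywhere by real analyticity. This proves the claim.

The circle is divisible and permutes these classes transitively, so there is only one. The isometries $H_t\cong H_1$ form a compact Lie group, which is an extension of the circle by a finite group. Its identity component gives the lift.

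The circle now acts on $\cV$, covering $\lambda\mapsto t^d\lambda$ and preserving $\lambda^{-1}\DD$. Let $\xi$ be the holomorphic vector field of the action on $Y$, and $L$ the Lie derivative on $\cV$. Then
\[d\cdot\lambda\nabla_{\partial_\lambda}=L-\lambda^{-1}\DD_\xi\]
makes the polarised twistor structure integrable \cite[\S5.2]{Mo13}. After the substitution $\tau=t^d$, its rescaling is its pull-back under the action map $Y\times\Gm\to Y$. This comes from a wild harmonic bundle on a quasi-projective variety, so it extends across $\tau=0$. The same holds after restriction to a slice.
\end{proof}

Put $r=b$ and $\nu=d$ in case (i), and $r=z$ in case (ii). We normalise degrees so that $r$ has degree $1$; then $\lambda$ has degree $\nu$. The harmonic bundle is tame with nilpotent residue along $r=0$. In case (ii) this holds because $\tE$ is tame and unitary there. In case (i), the coefficients of the characteristic polynomial of $\theta$ along an invariant vector field are homogeneous of positive degree in $b$. So (H3) applies.

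Let $Z$ be $\CC_\lambda\times\{y\}\times\CC_b$ in case (i), for $y\in U$, and $\CC_\lambda\times\CC_z\times B$ in case (ii).

\begin{lemma}\label{l:frame}
In every representation, $\cV$ has a frame $v_i$ on $Z$ which is homogeneous and adapted to the parabolic structure along $r=0$. Let $v_i$ have degree $\delta_i$ and order $x_i$, and put $p_i=(x_i-\delta_i)/\nu$.
\begin{enumerate}
\item $\Firr^p$ is spanned by the $v_i|_{\lambda=1}$ with $p_i\ge p$. It is defined by a real cocharacter $\mu$ whose conjugacy class is constant on $Y$.
\item The Higgs residue $N$ along $r=0$ has $\mu$-weight $-1$. It is conjugate to the logarithm of the unipotent part of the monodromy around $r=0$.
\item In case (ii), $z\nabla_{\partial_z}$ maps $\Firr^p$ to $\Firr^{p-1}$, and the graded map is $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift an eigenbasis of the graded fibre at the origin of $Z$ to local sections, and take their homogeneous components. The complexified action contracts $Z$ to the origin, so these extend to an adapted frame on $Z$.

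Horizontal frames are invariant under the action. Hence the coordinates of $v_i$ at $(\lambda,r)$ are $\lambda^{\delta_i/\nu}$ times its coordinates at $(1,\lambda^{-1/\nu}r)$; in case (ii) the point $b$ is also moved towards $0$. At $\lambda=1$ the connection is logarithmic with exponents $x_i$. So, up to logarithms, $v_i$ grows like $|\lambda|^{-p_i}$ and the dual frame like $|\lambda|^{p_i}$. Therefore $\sum f_i(\lambda)v_i$ satisfies the bound in \eqref{e:def} exactly when each $f_i$ is a polynomial of degree $\le p_i-p$. This gives the description of $\Firr$. It is compatible with tensor products. In case (i), the $\delta_i$ and $x_i$ are locally constant in $y$ by local freeness. This proves (1).

The entries of $\DD_{r\partial_r}-\lambda\operatorname{diag}(x_i)$ are homogeneous polynomials. The operator raises the degree by $\nu$ and does not lower the order. So it lowers $p$ by at most $1$, with equality exactly for the entries of $N$. This gives (3) and the first part of (2). By (H3) the nilpotent residues have constant Jordan type on $\fg$ as $\lambda$ varies. Their orbits then have constant dimension, and hence coincide.
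\end{proof}

\begin{proof}[Proof of Theorem \ref{t:G}]
By (S) and Lemma \ref{l:frame} we may assume $b=0$. The Higgs bundle is then $\Gm$-equivariant, and uniquely so because its automorphism group is finite. The stabiliser of $z=1$ acts on the fibre through an element $\sigma$. The homogeneous sections of degree $j$ are the $z^jv$ with $\sigma v=\ee(j)v$, and $\theta=z^\nu\psi\,dz/z$. Invariant parabolic structures correspond to $\sigma$-stable filtrations $F,F'$ through
\[\operatorname{ord}_0(z^jv)=j+\nu F(v),\qquad\operatorname{ord}_\infty(z^jv)=-j+\nu F'(v),\]
where $F(v)=\max\{p:v\in F^p\}$. The field $\theta$ is logarithmic at $0$ if and only if $\psi\in F^{-1}$. It is good at $\infty$ if and only if $\psi_s\in F'^0$ and $\psi_n\in F'^1$. Thus equivariant Higgs bundles are the same as data. Now (H2) gives \eqref{e:loc}, and Lemma \ref{l:frame} shows that $\Firr$ and $F$ have the same type. It remains to compare irreducibility with stability. Note that a subspace $W$ stable under $\sigma$ and $\psi$ gives a Higgs subbundle of degree $\nu(\deg_FW+\deg_{F'}W)$.

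Suppose that $\cE$ is irreducible. The left side of \eqref{e:stab} is the integral over $p$ of $\deg_F\gamma^p\fg+\deg_{F'}\gamma^p\fg$, so it is $\le0$. If it vanishes, every $\gamma^p\fg$ has degree zero. By (H2) these steps then define a horizontal parabolic reduction of $\cE$, which is impossible.

Conversely let the datum be stable. We use the Kempf--Ness argument. On the symmetric space of $(G^\sigma)^\circ$, consider $\|\psi\|^2$ plus the Busemann functions of $F$ and $F'$, weighted by their lengths (cf.\ \cite{KLM}). This function is convex. Its slope at infinity in the direction $\gamma$ is $-(\gamma,F)-(\gamma,F')$ if $\psi\in\gamma^0\fg$, and $+\infty$ otherwise. So it has a minimum. There the self-adjoint splittings $\mu_0,\eta_0$ of $F,F'$ satisfy $\mu_0+\eta_0+[\psi,\psi^*]=0$. For $W$ as above, with orthogonal projector $\pi$, we get
\[\deg_FW+\deg_{F'}W\le\operatorname{tr}\pi(\mu_0+\eta_0)=-\|\pi\psi(1-\pi)\|^2\le0.\]
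Equality throughout forces $\pi$ to commute with $\mu_0,\eta_0,\psi$. The Harder--Narasimhan filtration and the socle are invariant, so the Higgs bundle is polystable in every representation.

Its automorphism group is therefore reductive. If it were infinite, it would contain a non-trivial torus commuting with the action of $\Gm$. A cocharacter $\gamma$ of this torus fixes the datum, and $\pm\gamma$ cannot both satisfy \eqref{e:stab}. So the Galois group of the corresponding connection is reductive with finite centraliser. The connection is thus irreducible, and it is rigid by \eqref{e:euler}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:HN}]
Choose a homogeneous meromorphic frame of $\cV$ near $\lambda=b=0$, $z=\infty$. The coordinates of the $v_i$ in it are homogeneous and holomorphic in $(\lambda,b)$, so their degrees in $z$ are bounded above. Hence the $v_i$ restrict to an algebraic frame of $\cE$.

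In the frame $z^{-\delta_i}v_i$, on a Kummer covering, the matrix of $z\nabla_{\partial_z}$ is $z^\nu\psi$ plus terms of lower degree. Since $\psi$ is regular semisimple, a formal gauge transformation without pole at $\infty$ diagonalises it. The resulting residue is $\sigma$-invariant, hence zero by ellipticity. So this frame spans the Deligne--Malgrange lattice. The parabolic extension is therefore the sum of the line bundles spanned by the $v_i$, which have degrees $x_i-\delta_i=\nu p_i$. This is the first claim.

In (1), the same argument shows that a constant section of $y$-weight $\delta$ has order $0$ at $0$ and order $-\delta$ at $\infty$.

In (2), Kostant's results \cite{Ko59} allow us to take $\sigma=\ee(\rho/h)$. Its eigenspace for $\ee(1/h)$ is spanned by the root vectors of the simple roots and of the lowest root. An element of this space is non-nilpotent exactly when all its coordinates are non-zero. There is such an element $\psi'$ for which $z^{1/h}\psi'$ has order $\ge0$ at $0$. For $k=1$ take $\psi'=\psi$. For $k>1$, the space $B$ contains a line of terms of degree $1/h$; evaluate $\theta$ on this direction at $b=0$. The orders of the components of $z^{1/h}\psi'$ are the values of the simple affine roots at $x=\rho/h+\nu\mu$. So $x$ lies in the closed alcove, and $\sigma\ee(\nu\mu)=\ee(x)$. Other alcove points with the same conjugacy class differ by symmetries of the alcove. These fix $\rho/h$, so they give conjugate $\mu$.
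\end{proof}

\section{Hodge data for $G_2$}\label{s:G2}
Now let $G=G_2$, and let $\cE$ be as in Theorem \ref{t:G2}. It has no non-trivial automorphisms, so its datum, when defined, has trivial stabiliser. In particular the order of $\sigma$ is the denominator of $\nu$. For singular $X$ let $S'\cong\SL_2$ be the centraliser of $S$. The root of $S$ is long in type I and short in type II.

\begin{lemma}\label{l:list}
There is one irregular point, and the possibilities are the following.
\[\begin{array}{cll}
c_\infty&\text{formal type}&\text{dimensions of the tame classes}\\\hline
16&\nu=1/6;\ \ \nu=1/2,\ X\text{ singular, central}&12,\text{ or }6\text{ and }6\\
18&\nu=1/3;\ \ \nu=1/2,\ X\text{ singular, non-central}&10\\
20&\nu=1/2,\ X\text{ regular};\ \ \nu=1,\ X\text{ singular, central}&8\\
22&\nu=2/3;\ \ \nu=1,\ X\text{ singular, non-central}&6\\
28&\nu=7/6;\ \ \nu=3/2,\ X\text{ singular, non-central}&\text{none}
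\end{array}\]
In each case the adjoint has a single non-zero slope.
\end{lemma}
\begin{proof}
Let $Q\neq0$ be an irregular type. Suppose that a root vanishes on $Q$. Then $Q$ takes values in $\CC X$, its exponents lie all in $\ZZ$ or all in $\frac12+\ZZ$, and the irregularity is $10\nu$. The invariants have dimension $4$ or $2$ in the first case and $3$ or $1$ in the second, according as the formal monodromy is central or not. So $c=16,18$ for $\nu=\frac12$, $c=20,22$ for $\nu=1$, $c=26,28$ for $\nu=\frac32$, and $c>28$ otherwise.

Suppose that no root vanishes on $Q$. The invariants are then the fixed space of the Weyl element $w$ given by the formal monodromy. If $w$ has order $3$ or $6$, this order is the denominator of $\nu$, $X$ is regular, and $c=14+12\nu$. In the other cases at least ten roots have the top slope. For $w=-1$ this gives $c=20$ with $\nu=\frac12$, or $c>28$. For a reflection or the identity it gives $c=24$ or $c>28$.

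A non-trivial tame class has $c\in\{6,8,10,12\}$, and the sum of all $c_x$ is $28$.
\end{proof}

\begin{prop}\label{p:six}
Slopes with denominator $3$ or $6$ give lines 1, 2, 3, 5 and 6 of Table \ref{tab}.
\end{prop}
\begin{proof}
Here $F'$ is trivial and stability is vacuous. For denominator $6$ apply Corollary \ref{c:HN}(2). Conversely, every alcove point defines a datum of slope $\frac16$ with regular monodromy, and $x=0$ defines one of slope $\frac76$ with trivial monodromy.

For denominator $3$ we have $G^\sigma=\GL_2$, and $\psi$ is a pair $(f,c)$. Here $f$ is a binary cubic in $x,y$ with distinct roots and $c\ne0$ is a scalar. Choose coordinates $\nu\mu=(u,w)$, $w\ge0$, in which the coefficient $f_j$ of $x^{3-j}y^j$ has weight $u+(2j-3)w$ and $c$ has weight $-2u$. The jumps are $\nu^{-1}\jp{2w,u-w}$, and the monodromy has eigenvalues $\ee\jp{2w,\nu+u-w}$.

The stabiliser of $(\sigma,\psi)$ has order three and permutes the roots of $f$ cyclically. It fixes $F$ if $w=0$, so $w>0$. The condition $\psi\in F^{-1}$ says that $2u\le\nu$, that $w-u\le\nu$, and that $3w-u\le\nu$ unless $f_0=0$.

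Let $\nu=\frac13$. If $f_0\neq0$, the region is an alcove and the monodromy is regular. If $f_0=0$, the monodromy is non-regular exactly on the two walls crossing the region. These are $3w-u=\frac13$ for $2w\le\frac13$, and $u+3w=\frac23$ for $\frac13\le2w\le\frac12$. With $s=2w$ they give lines 2 and 3.

Let $\nu=\frac23$. All long roots must be trivial on the semisimple part of the monodromy. This leaves $(u,w)=(-\frac16,\frac16)$, $(-\frac16,\frac12)$, or $u=\frac13$. In the second case $N$ is a short root vector. In the third $N\ne0$ forces the monodromy to be unipotent, so $w=1$ and $N$ is regular. The first case gives $\sO_3$ exactly when $f_0=0$. This is line 5.
\end{proof}

\begin{prop}\label{p:half}
Slopes $\frac12$ and $\frac32$ with at most two singular points give lines 4 and 7--22 of Table \ref{tab}.
\end{prop}
\begin{proof}
Here $\sigma$ is an involution, $G^\sigma=(\SL_2\times\SL_2)/\pm1$, and $\psi\in\CC^2\otimes\operatorname{Sym}^3\CC^2$ is a pair of binary cubics $(f_-,f_+)$. For a cocharacter $(u,w)$, the coefficient of $x^{3-j}y^j$ in $f_\pm$ has weight $\pm u+(2j-3)w$. The Killing form is proportional to $uu'+3ww'$.

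Write $\nu\mu=(u,w)$ with $u,w\ge0$. The jumps are $\nu^{-1}\jp{u-w,2w}$. The monodromy has eigenvalues $1$, $\ee(\pm2w)$, $-\ee(\pm u\pm w)$. We call \emph{walls} the lines on which $2u$ or $2w$ is an integer, or on which $u\pm w$ or $u\pm3w$ lies in $\frac12+\ZZ$.

The filtration $F$ consists of $(u,w)$, a member $f$ of the pencil spanned by $f_\pm$ (if $u>0$), and a linear form $\ell$ (if $w>0$). Let $p$ and $q$ be the multiplicities of $\ell$ in $f$ and in the base locus of the pencil. Then $\psi\in F^{-1}$ means
\begin{equation}\label{e:pq}u+(3-2p)w\le\nu,\qquad-u+(3-2q)w\le\nu.\end{equation}
For $u,w>0$, the element $N$ is the sum of the root vectors for which equality holds. So the monodromy is non-regular exactly on the axes and on the closures of the walls that cross the interior of the region \eqref{e:pq}. For $\nu=\frac32$ the monodromy is trivial. Then all weights of $\psi$ lie in $\frac12+\ZZ$ and $N=0$, so \eqref{e:pq} holds with $\frac12$ in place of $\nu$. We may therefore use the bound $\frac12$ throughout.

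By the Hilbert--Mumford criterion, a non-nilpotent $\psi$ is regular semisimple unless its pencil has a base point or contains a cube. In those cases it has one of the normal forms
\[\text{I: }(xy^2,\ x^2y+\epsilon y^3),\qquad\text{II: }(y^3,\ x^3-3\epsilon xy^2),\qquad\epsilon\in\{0,1\}.\]
Indeed, with one base point the pencil is $y$ times the span of two squares, and with one cube it defines a cubic polynomial map. The term in $\epsilon$ is $\psi_n$. The root of $S$ is $\alpha=u+kw$, with $k=3$ in type I and $k=1$ in type II.

\emph{Regular $X$.} Here $q=0$ and $p\le2$, so $u-w\le\frac12$ and $3w-u\le\frac12$. The class at $0$ must be $\sO_2$ or $\Us$. Involutions occur at $(0,0)$, where $F$ is trivial and there are automorphisms, and at $(\frac14,\frac14)$ and $(\frac34,\frac14)$, where $N\neq0$. Unipotent monodromy occurs at $(1,\frac12)$, where $N$ is regular, and at $(\frac12,0)$, where $N=f$. So $(u,w)=(\frac12,0)$ and $f$ has a double root. This is line 4. The stabiliser of $(\sigma,\psi)$ has order four. If it does not stabilise $f$, it permutes the four singular members transitively, so the connection is unique.

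\emph{Stable data for singular $X$.} The cocharacter $\eta$ is a multiple of $\alpha^\vee$. Put $a=\nu\alpha(\eta)$, so that $a\ge\nu$ if $\epsilon=1$. The formal monodromy is central exactly when $a\in\frac12+\ZZ$ and $(\epsilon,a)\neq(1,\nu)$. In \eqref{e:stab} we need only test $\gamma=\alpha^\vee$, and also $-\alpha^\vee$ if $\epsilon=0$. For $\alpha^\vee$ the condition is
\[a\pm u\pm kw<0,\]
where the first sign is $+$ if and only if $f=f_-$, and the second if and only if $\ell=y$. For $\epsilon=0$, exchanging $x$ and $y$ gives the condition for $-\alpha^\vee$ and replaces $a$ by $-a$.

Let $\epsilon=1$. If $p\le1$, then $u+w\le\frac12$. Stability then forces type I, $\ell\ne y$ and $\frac12\le a<u+3w\le1$. Both monodromies are regular, so the datum is not rigid. If $p\ge2$ and $\ell=y$, both signs are $+$ and the datum is unstable. There remains $\ell=x\pm y$ with $p=2$, and these two choices are conjugate.

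Let $\epsilon=0$. The torus $\alpha^\vee$ must not fix $F$, which excludes $p\ge2$. If $p=0$ and $u,w>0$, then $u+3w\le\frac12$ and $|a|<\frac12$. Again both monodromies are regular. Otherwise either $\ell$ and $f$ are not monomials, or we are in type I with $\ell$ a base point, say $\ell=x$.

This leaves three families, in which $u,w,a$ determine the datum:
\[\begin{array}{llll}
\text{(a)}&\epsilon=1:&u-w\le\frac12,\ 3w-u\le\frac12,&\nu\le a<u+kw;\\[2pt]
\text{(b)}&\epsilon=0:&u+w\le\frac12,\ 3w-u\le\frac12,&0\le a<u+kw;\\[2pt]
\text{(c)}&\epsilon=0,\text{ type I}:&u+w\le\frac12,\ w>0,&|a-3w|<u.
\end{array}\]
All their members are stable. In type II the case $w=0$ is fixed by an element of order three of $\alpha^\vee(\Gm)$, and we discard it.

\emph{Slope $\frac12$, non-central.} By \eqref{e:euler} the datum is rigid exactly when its monodromy at $0$ is non-regular, and the class then has dimension $10$. This happens on the following segments.
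\[\renewcommand{\arraystretch}{1.2}\begin{array}{lllll}
\text{family}&\text{wall}&(u,w)&\text{class}&\text{lines}\\\hline
\text{(b)}&w=0&(\frac12-s,0)&\sA_s&7\\
\text{(a)}&u+w=\frac12&(\frac{1-s}2,\frac s2)&\sA_s&8\\
\text{(b)}&u+3w=\frac12&(\frac{1-3s}2,\frac s2)&\sB_s,\ s\le\frac13&9,\ 14\\
\text{(b)}&u=0&(0,\frac12-s)&\sB_s,\ s>\frac13&10,\ 15\\
\text{(c)}&3w\pm u=\frac12&(\frac{|1-3s|}2,\frac s2)&\sB_s&11\\
\text{(a)}&u=\frac12&(\frac12,s)&\sB_s,\ s\le\frac13&12,\ 16\\
\text{(a)}&u+3w=\frac32&(\frac{3s}2,\frac{1-s}2)&\sB_s,\ s>\frac13&13,\ 17
\end{array}\]
Substitution in (a), (b), (c) and in $\jp{2u-2w,4w}$ gives the ranges of $a$ and the jumps in Table \ref{tab}.

\emph{Slope $\frac12$, central.} The inequalities exclude type II. In type I they leave $a=\frac12$ in (b) and (c), and $a=\frac32$ in (a). Each region lies in one alcove, and the monodromy is $\sR_{s,t}$. In the first two cases $(s,t)=(\frac12-u-w,2w)$, which gives lines 18 and 19. In the third $(s,t)=(\frac12-u+w,1-2w)$, which gives line 20.

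\emph{Slope $\frac32$.} The monodromy is trivial only for $(u,w)=(\frac12,0)$ in (b) and $(1,\frac12)$ in (a). In type II the first was discarded and the second is unstable. Type I gives lines 21 and 22.
\end{proof}

\begin{prop}\label{p:one}
Part (2) of Theorem \ref{t:G2} holds.
\end{prop}
\begin{proof}
Here $\sigma=1$. Take $\mu$ dominant, with values $(m_1,m_2)$ on the short and the long simple root. The jumps are $\jp{m_1,m_1+m_2}$. Let $P_i$ be the standard maximal parabolic whose radical contains the $i$-th simple root. If $m_i\ge1$ and $N\in\Lie P_i$, then by Lemma \ref{l:frame}(3) the reduction to $P_i$ defined by $\Firr$ is horizontal. So $m_i\le1$, and $m_i=1$ forces $N\notin\Lie P_i$. By \eqref{e:loc} this leaves
\[\Ul:(0,1);\quad\sO_3:(\tfrac13,0),(\tfrac23,0);\quad\sO_2:(0,\tfrac12),(\tfrac12,0),(\tfrac12,\tfrac12);\quad\Us:(0,1),(1,0).\]
The first entry for each class gives the non-exceptional jumps.

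For each of the other entries there is a Borel subalgebra $\mathfrak b\subset F^0\fg$ such that $\psi$ lies in the sum of $\mathfrak b$ and the two negative simple root spaces. For $m_2=0$ we use that the Levi subgroup is transitive on the lines of the first negative graded piece.

Suppose that one of the two negative coefficients vanishes. Then $\mathfrak b$ lies in a maximal parabolic subalgebra containing $\psi$. Such $\mathfrak b$ form a variety of dimension $\le1$ if $\psi_n\ne0$, and $\le2$ if $\psi_n=0$. The stabiliser of $(\psi,F')$ has dimension at least $2$, respectively $3$. So the datum has an infinite stabiliser, which is impossible.

Both coefficients are thus non-zero. By Kostant's theorem \cite{Ko78}, $\psi$ is regular, $\mathfrak b$ is unique up to the centraliser of $\psi$, and $\mathfrak b$ is opposite to every Borel subalgebra containing $\psi$. So $\psi_n\neq0$ and $\alpha(\eta)\ge1$. Condition \eqref{e:stab} becomes $(\gamma,\eta)<\max_w(\gamma,w\mu)$ for all $\gamma\ne0$ with $\alpha(\gamma)\ge0$. This says that $\eta$ is interior to the convex hull of the Weyl orbit of $\mu$.

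The formal monodromy is central exactly when $\alpha(\eta)$ is an integer $\ge2$. The maximum of a root on the convex hull is at most $2,\frac32,\frac52,3$ for $(\frac23,0)$, $(\frac12,0)$, $(\frac12,\frac12)$, $(1,0)$. Comparison with Lemma \ref{l:list} excludes $(\frac12,0)$ and gives the stated conditions on $\eta$.
\end{proof}

\begin{prop}\label{p:three}
If $\cE$ has three singular points, its jumps are $\jp{0,1}$.
\end{prop}
\begin{proof}
Use the family (i), and let $M$ be the logarithm of the unipotent part of its monodromy around $b=0$. We show that $M$ is subregular. A subregular nilpotent of $G_2$ is distinguished, with Jordan blocks $3,3,1$. Up to conjugacy, the only cocharacter for which it has weight $-1$ therefore has weights $\jp{0,1}$. So Lemma \ref{l:frame}(2) will finish the proof.

Let $g_1,g_2\in\Ul\cup\sO_3$ be the tame monodromies and $g=g_1g_2$. Let $\fz$ and $\fz_0$ be the centralisers in $\fg$ of $g$ and of $(g_1,g_2)$. Let $\fz_\infty$ be the space of horizontal meromorphic sections of $\Ad\cE$ near $\infty$.

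Cover $\PP^1$ by a disc containing the tame points and a disc around $\infty$. All cohomology of $j_{!*}\Ad\cE$ on $\PP^1$ vanishes. So Mayer--Vietoris gives $\fz=\fz_0\oplus\fz_\infty$, and shows that $H^1$ of the first disc injects into $H^1$ of the annulus. By duality its image has dimension $\dim\fz-\dim\fz_0$. The Euler characteristic of the first disc is $14-12=2$. Hence
\[\fz=\fz_0\oplus\fz_\infty,\qquad\dim\fz_0=\dim\fz_\infty+2.\]

The irregular type of the family is $X(b^nz)^\nu/\nu$, with $n=d/\nu$. So the monodromy around $b=0$ is $g^n$ times an automorphism of the germ of $\cE$ at $\infty$. It commutes with $g_1$ and $g_2$. Therefore, writing $g=g_sg_u$ for the Jordan decomposition,
\begin{equation}\label{e:M}M\in\fz_0,\qquad M\equiv n\log g_u\pmod{\fz_\infty}.\end{equation}

Suppose that $\fz_\infty=0$, as is the case for $\nu=\frac16$. Then $g$ is regular, and $(g_1,g_2)$ has an open orbit in the product of the two classes. So the characteristic polynomial of $g_1g_2$ is constant on this product. This fails for equal classes, as one sees inside an $\SL_2$. For different classes, a commuting pair shows that $g_s\in\sO_3$. Thus $g_u$ is regular in $\SL_3$, and hence subregular in $G_2$.

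Now suppose that $\fz_\infty\ne0$, so $\nu=\frac12$. We have $g=\dot w\,\Sigma$. Here the formal monodromy $\dot w\in S'$ lifts the reflection, and the Stokes multiplier $\Sigma$ lies in the unipotent radical defined by $X$. The space $\fz_\infty$ is the centraliser of $\Sigma$ in $\Lie S$. If it contains a semisimple element $\ne0$, then $\Sigma\in S'$. So it is $\Lie S$ or a nilpotent line, and
\[(\dim\fz_0,\dim\fz)=(3,4)\text{ or }(5,8).\]
Choose a root vector $E\in\fz_\infty$. Its centraliser has reductive quotient $S'$. The image of $g$ in $S'$ lies in the big Bruhat cell, so it is not central.

We first exclude that $g_1,g_2$ lie in one factor of $(\SL_2\times\SL_2)/\pm1$, with $\fz_0$ the Lie algebra of the other factor. In that case $\fz=\fz_0\oplus\CC H$, with $H$ in the first factor. A sum of non-zero nilpotents from both factors is subregular, so $E\in\CC H$. Then $g$ has central image in $S'$, a contradiction. We now go through the pairs of classes.

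\emph{$\Ul$ and $\sO_3$.} The closure of the minimal orbit maps finitely and $\SL_3$-equivariantly to the nilpotent cone of $\fsl_3$ \cite{LS88}. So $\dim\fz_0$ is even, which is impossible.

\emph{$\Ul$ twice.} In type II the Euler characteristic of $j_{!*}\cE(V)$ is $14-6-2-2>0$, so $V$ would be reducible. Hence we are in type I. The $\log g_i$ are root vectors for two long roots of one maximal torus. The angle $0$ gives $\dim\fz_0=8$, and the angle $\pi$ was just excluded. For the angle $\pi/3$, $g$ is a long root element and cannot have non-central image in $S'$. So the angle is $2\pi/3$, and $g$ is subregular unipotent.

\emph{$\sO_3$ twice.} The class $\sO_3$ is the quadric of unit vectors in $V$; let $g_i$ correspond to $v_i$. If $(v_1,v_2)\ne\pm1$, the common stabiliser is a long root $\SL_2$, and this was just excluded. Otherwise $v_2=\pm v_1+(\xi,\xi')$, with $\xi\in\CC^3$, $\xi'\in(\CC^3)^*$ and $\xi'(\xi)=0$. Then $\fz_0$ is the stabiliser of $(\xi,\xi')$ in $\fsl_3$, so they are not both zero.

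If just one is non-zero, then $\dim\fz_0=5$ and $g$ is an element of a short root $\SL_2$ with $\dim\fz=8$. So $\fz\cong\fsl_3$, and $\fz_0$ is the stabiliser of a vector or covector. It then meets $\fz_\infty=\Lie S$, a contradiction. If both are non-zero, $\fz_0$ is a Heisenberg algebra spanned by long root vectors. This forces $g\in\sA_0$ or $g\in\sB_{1/3}$. In the second case $\fz_0$ contains all nilpotent elements of $\fz$, including $E$. So $g$ is again subregular unipotent.

In the remaining cases $\fz$ lies in the five-dimensional Heisenberg radical, and $\fz_0$ contains its centre. Modulo the centre, $\log g$ is a binary cubic $\ell_1\ell_2\ell_3$ with distinct roots, and $\fz$ has the basis $\ell_1^3,\ell_2^3,\ell_3^3$. Normalise $\ell_1+\ell_2+\ell_3=0$ and use coordinates $(c_1,c_2,c_3)$ in this basis. Then $\log g$ is proportional to $(1,1,1)$.

For $\Ul$ twice, we may take $\log g_1=x^3$ and $\log g_2=y^3$. Then $\fz_0$ is spanned by $x^2y$ and $xy^2$, which is the plane $c_1+c_2+c_3=0$. For $\sO_3$ twice, $\fz_0$ is spanned by two of the cubes, say $c_1=0$.

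In type I the long root vector $E$ is a cube, and we may take $E=(1,0,0)$. In type II, $\Sigma$ commutes with $E$, so $\Sigma$ and $\dot w$ lie in the long root subgroup $\SL_3$. The centre of this subgroup commutes with $g$, permutes the $\ell_i^3$ cyclically, and scales $E$ non-trivially. So $E$ is proportional to $(1,\zeta,\zeta^2)$, with $\zeta$ a primitive cube root of unity.

By \eqref{e:M}, $M$ is a non-zero multiple of $(-2,1,1)$, $(0,1,1)$ or $(0,1-\zeta,1-\zeta^2)$. The first is proportional to $xy(x+y)$, and the others are sums of two distinct cubes. All three have distinct roots, so $M$ is subregular.
\end{proof}

Rigid connections with three singular points do exist. By \cite{LS88} a general pair in $\Ul\times\sO_3$ has a centraliser of dimension two, so its product is regular. It can be glued to the Stokes data of line 1.

\begin{proof}[Proof of Theorem \ref{t:G2}]
The first assertions are Lemma \ref{l:list}. With at most two singular points, Theorem \ref{t:G} applies, so Propositions \ref{p:six} and \ref{p:half} give (1). The data found there are stable and numerically rigid, which gives the converse. Parts (2) and (3) are Propositions \ref{p:one} and \ref{p:three}.
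\end{proof}

\end{document}
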